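\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{hyp}{Assumption}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CH}{{\bf H}^2_{\C}}
\newcommand{\pu}{{\rm PU}}
\newcommand{\tr}{\operatorname{Tr}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\n}{{\bf n}}
\newcommand{\e}{{\bf e}}

\title{Non-arithmetic complex hyperbolic lattices from periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
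We prove a lattice criterion for complex hyperbolic triangle groups, using a period map in place of a fundamental domain. It gives a uniform proof, with no use of a computer, of the theorems of Deraux, Parker and Paupert on 22 commensurability classes of non-arithmetic lattices in $\pu(2,1)$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to explain, by one argument that can be checked by hand, why the triangle groups of Deraux, Parker and Paupert are lattices in $\pu(2,1)$.

The first non-arithmetic lattices in $\pu(2,1)$ were found by Mostow~\cite{Mo}. They belong to the family of hypergeometric monodromy groups studied by Deligne and Mostow~\cite{DM,Mo2} and by Thurston~\cite{Th}, whose non-arithmetic members form nine commensurability classes~\cite{Sa,DM2,KM,Mc}. Deraux, Parker and Paupert~\cite{DPP1,DPP2} added thirteen classes. They proved discreteness by constructing a polytope for each group, and certifying with a computer that it is embedded and satisfies the hypotheses of the Poincar\'e polyhedron theorem.

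We reprove their main results, which are Theorems 1.1--1.4 of~\cite{DPP2}. The groups $\S(p,\tau)$ and $\T(p,{\bf T})$ are defined in section~\ref{sec:three}, and the parameters are listed in Table~\ref{tab:par}. By the sporadic lattices we mean the groups $\S(p,\tau)$ of that table, which are the ones listed in~\cite{DPP2}.

\begin{thm}\label{thm:1}
Each of $\S(3,\sigma_1)$, $\S(4,\sigma_1)$, $\S(6,\sigma_1)$, $\S(3,\sigma_5)$ and $\S(4,\sigma_5)$ is a non-arithmetic lattice, commensurable neither to a Deligne-Mostow lattice nor to a lattice $\S(p,\bar\sigma_4)$.
\end{thm}

\begin{thm}\label{thm:2}
The groups $\S(2,\sigma_5)$ and $\S(p,\sigma_{10})$, $p=3,4,5,10$, are arithmetic lattices.
\end{thm}

\begin{thm}\label{thm:3}
The groups $\T(4,{\bf S}_2)$, $\T(5,{\bf S}_2)$ and $\T(3,{\bf H}_2)$ are pairwise incommensurable non-arithmetic lattices. None is commensurable to a Deligne-Mostow or sporadic lattice.
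\end{thm}

\begin{thm}\label{thm:4}
The groups $\T(4,{\bf E}_2)$ and $\S(p,\bar\sigma_4)$, $p=4,5,6,8,12$, are non-arithmetic lattices. Together with the groups of Theorems~\ref{thm:1} and~\ref{thm:3} and the non-arithmetic Deligne-Mostow lattices in $\pu(2,1)$, they form exactly 22 commensurability classes.
\end{thm}

These were all the classes known when~\cite{DPP2} was written. A further one appears in a recent preprint of Yu~\cite{Yu}.

Some of the families already have other constructions. Deraux~\cite{De1,De2} identified the $\bar\sigma_4$, $\sigma_{10}$ and ${\bf S}_2$ groups with lattices attached to finite reflection groups in~\cite{BHH,CHL}. He obtained the $\sigma_1$ groups from an Abelian surface, by the equality case of the Miyaoka-Yau inequality. Those proofs start from the fact that the group with $p=2$ is finite or crystallographic. This fails for $\sigma_5$ and ${\bf H}_2$, and for their non-arithmetic members we know of no earlier proof that avoids the computer.

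We instead let the angle $2\pi\kappa$ of the generators vary. At a certain value $\kappa_0$, usually not of the form $1/p$, the invariant Hermitian form becomes positive semidefinite. This gives a unitary local system of rank two on a punctured sphere, whose monodromy need not be discrete. Its periods define a holomorphic map to $\CH$, as in the rank one theory of~\cite{DM}. The main point is that this map is unramified. We deduce this from the maximum principle and one numerical identity: \emph{the mean of $2/q$ over the braid group orbit of the generators is $1-\kappa_0$}, where $q$ is the braid length of the first two generators. The orbits have at most 16 elements, and are written out in the appendix. The commensurability statements then follow without any computation of volumes. We do not recover the fundamental domains or the presentations of~\cite{DPP2}.

Several ingredients are borrowed. The plan of completing a period map is that of~\cite{DM}, and the Hermitian form is an area, as in~\cite{Th}. The passage from $\kappa_0$ to $\kappa$ is an instance of Katz's middle convolution~\cite{Ka}. Its compatibility with the braid group action on triples of reflections is familiar from work on the sixth Painlev\'e equation~\cite{DuM,Bo,DR}. Deroin and March\'e~\cite{DeM} also derive complex hyperbolic structures on moduli spaces from numerical identities, in their case between Toledo invariants. None of these results is needed for the lattice criterion, which we prove directly.

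We assume familiarity with complex hyperbolic geometry~\cite{Go}, and with the standard extension and direct image theorems of complex analysis~\cite{GR}. Throughout, $\CH$ is the unit ball in $\C^2$, $\zeta_n=e^{2\pi i/n}$ and $\omega=\zeta_3$.

\section{Groups generated by two complex reflections}

Let $0<\kappa<1$ and $\lambda=e^{2\pi i\kappa}$. In a Hermitian vector space, we call $\n$ a {\bf root} if $\langle\n,\n\rangle=2\sin\pi\kappa$. The corresponding complex reflection
$$Rx=x+ie^{\pi i\kappa}\langle x,\n\rangle\n$$
fixes $\n^\perp$ and multiplies $\n$ by $\lambda$. Let $R_1,R_2$ have independent roots with $|\langle\n_1,\n_2\rangle|=2\cos(\pi/q)$, where $q\geq2$ is an integer. We call $q$ the {\bf braid length} of the pair. On the span of the roots, $R_1R_2$ has determinant $\lambda^2$ and trace $-2\lambda\cos(2\pi/q)$, so its eigenvalues there are
\begin{equation}\label{eq:eig}
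e^{2\pi i(\kappa-1/2\pm1/q)}.
\end{equation}

\begin{lem}\label{lem:pair}
Suppose that the form has signature $(2,1)$ and that $\kappa=1/p$ for an integer $p\geq 2$. Put
$$\delta=\frac1p+\frac1q-\frac12 .$$
\begin{enumerate}
\item The $q$-th iterate of $h:(R_1,R_2)\mapsto(R_1R_2R_1^{-1},R_1)$ fixes the pair. The element $(R_1R_2)^q$ commutes with $R_1$ and $R_2$, and so does $(R_1R_2)^{q/2}$ if $q$ is even.
\item If $\delta>0$, then $\langle R_1,R_2\rangle$ is finite.
\item If $\delta=0$, then all non-trivial powers of $R_1R_2$ are parabolic.
\item If $r=-1/\delta$ is a positive integer and $q$ divides $2r$, then $(R_1R_2)^r=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Scale $\n_2$ so that $R_1\n_2=\n_2+\rho\n_1$ with $\rho=2\cos(\pi/q)$. The new pair has roots $\n_2+\rho\n_1$ and $\n_1$, which are related in the same way with $-\rho$ in place of $\rho$. Hence the roots obtained by iterating $h$ do not depend on $\kappa$. For $\kappa=1/2$ we have reflections in two lines of a Euclidean plane, and $h$ turns the pair of lines through $\pi/q$. Since $h^2$ is conjugation by $R_1R_2$, this proves~(1).

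The relation in (1) is the braid relation of length $q$. Two generators of order $p$ subject to this relation define a finite group when $1/p+1/q>1/2$, see~\cite[Chapter~9]{Co}. This gives~(2).

If $\delta=0$, then $1$ is a double eigenvalue of $R_1R_2$ by~\eqref{eq:eig}. Its fixed vectors are orthogonal to both roots, so they form only a line, and (3) follows. In~(4) the span of the roots is non-degenerate, and the eigenvalues~\eqref{eq:eig} are distinct $r$-th roots of unity.
\end{proof}

\section{Groups generated by three complex reflections}\label{sec:three}

\subsection{Varying the angle}
Given ${\bf T}=(\rho,\sigma,\tau)\in\C^3$, put
$$S=\begin{pmatrix}1&-\rho&\bar\tau\\0&1&-\sigma\\0&0&1\end{pmatrix},\qquad
H_\kappa=i\bigl(e^{-\pi i\kappa}S-e^{\pi i\kappa}S^*\bigr),\qquad \langle x,y\rangle=y^*H_\kappa x.$$
The standard basis vectors $\n_1,\n_2,\n_3$ are roots. The products $\langle\n_2,\n_1\rangle$, $\langle\n_3,\n_2\rangle$, $\langle\n_1,\n_3\rangle$ have moduli $|\rho|,|\sigma|,|\tau|$, and
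\begin{equation}\label{eq:triple}
\langle\n_2,\n_1\rangle\langle\n_3,\n_2\rangle\langle\n_1,\n_3\rangle=ie^{-\pi i\kappa}\rho\sigma\tau .
\end{equation}
These four numbers determine the triple of reflections $(R_1,R_2,R_3)$ up to conjugacy. For $\kappa=1/p$, the projective image of $\langle R_1,R_2,R_3\rangle$ is the group $\T(p,{\bf T})$ of~\cite{DPP2}. If $\rho=\sigma=\tau$, an isometry $J$ of order three permutes the $R_j$ cyclically, and $\S(p,\tau)=\langle R_1,J\rangle$.

Write $M=S-\lambda S^*$, so that $R_jx=x-(Mx)_j\n_j$. Applying $R_3$, $R_2$, $R_1$ in turn, one finds that $x'=R_1R_2R_3x$ satisfies $Sx'=\lambda S^*x$. Thus
\begin{equation}\label{eq:Q}
Q:=R_1R_2R_3=\lambda S^{-1}S^*,\qquad t:=\tr(S^{-1}S^*)=3-|\rho|^2-|\sigma|^2-|\tau|^2+\rho\sigma\tau.
\end{equation}

\subsection{Changes of generators}\label{sec:moves}
Consider the moves
$$h(R_1,R_2,R_3)=(R_1R_2R_1^{-1},R_1,R_3),\qquad c(R_1,R_2,R_3)=(R_2,R_3,R_1).$$
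We take the new roots to be $(\n_2+\rho\n_1,\n_1,\n_3)$ and $(\n_2,\n_3,\bar\lambda\n_1)$ respectively. Their Gram matrices again have the form $H_\kappa$, with parameters $(-\bar\rho,-\bar\tau,\rho\tau-\bar\sigma)$ and $(\sigma,\tau,\rho)$. Note that these do not depend on $\kappa$.

Let $\cR$ be the orbit of $(R_1,R_2,R_3)$ under the group generated by $h$ and $c$, and let $\cO$ be the set of conjugacy classes of triples in $\cR$. The moves preserve $t$, so an element of $\cO$ is determined by $(x_1,x_2,x_3)=(|\rho|^2-2,|\sigma|^2-2,|\tau|^2-2)$. In these coordinates $c$ is the cyclic shift, and
\begin{equation}\label{eq:rec}
h(x_1,x_2,x_3)=(x_1,\;x_3,\;x_1x_3-x_2+\theta),\qquad\theta=-2-t-\bar t .
\end{equation}

\subsection{The lattice criterion}
We make three assumptions on ${\bf T}$ and one on $p$.

\begin{hyp}\label{h1}
The set $\cO$ is finite, and at each of its elements $x_1=2\cos(2\pi/q)$ for an integer $q\geq2$.
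\end{hyp}

\begin{hyp}\label{h2}
The eigenvalues of $S^{-1}S^*$ are $e^{-2\pi i\kappa_j}$, where $0<\kappa_0<\kappa_1<\kappa_2\leq1$ and $\kappa_0+\kappa_1+\kappa_2=2$. Moreover $|\kappa_0-1/2|<1/q$ for every $q$ that occurs.
\end{hyp}

\begin{hyp}\label{h3}
The mean of $2/q$ over $\cO$ is $1-\kappa_0$.
\end{hyp}

\begin{hyp}\label{h4}
The integer $p$ satisfies $0<1/p<\kappa_0$. For every $q$ that occurs with $\delta<0$, the number $r=-1/\delta$ is an integer and $q$ divides $2r$.
\end{hyp}

\begin{thm}\label{thm:crit}
Under Assumptions~\ref{h1}--\ref{h4}, $\T(p,{\bf T})$ is a lattice in $\pu(2,1)$. If $\rho=\sigma=\tau$, then so is $\S(p,\tau)$.
\end{thm}

The assumptions are verified in the appendix for all the groups in Theorems~\ref{thm:1}--\ref{thm:4}. We suppose from now on that they hold. Assumption~\ref{h2} gives
\begin{equation}\label{eq:det}
\det M=\prod_j\bigl(1-e^{2\pi i(\kappa-\kappa_j)}\bigr),\qquad \det H_\kappa=8\prod_j\sin\pi(\kappa-\kappa_j).
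\end{equation}
Hence $H_\kappa$ has signature $(2,1)$ for $0<\kappa<\kappa_0$. The matrix $H_{\kappa_0}$ is singular, and its principal $2\times2$ minors $4\sin^2\pi\kappa_0-4\cos^2(\pi/q)$ are positive. Therefore
$$W=\C^3/\ker H_{\kappa_0}$$
is a positive definite plane, in which the images $\e_j$ of the basis vectors are pairwise independent. We write $r_j\in{\rm U}(W)$ for the reflection of angle $2\pi\kappa_0$ with root $\e_j$. No $\e_j$ can be orthogonal to both of the others, so at most one of $\rho,\sigma,\tau$ vanishes. It follows that the $r_j$ act irreducibly on $W$, and that the $R_j$ act irreducibly on $\C^3$ for $\kappa<\kappa_0$.

From here on, $R_j$, $\n_j$ and $\cR$ refer to $\kappa=1/p$. We put $\nu=\kappa_0-\kappa\in(0,1)$ and $\Gamma=\T(p,{\bf T})$.

\section{Description of the period map}

\subsection{The parameter space}
Let $a$ be a set of three points in $\C^*$. A {\bf star} is a triple of arcs $\gamma_1,\gamma_2,\gamma_3$ joining $0$ to these points, disjoint except at $0$, and leaving $0$ in counterclockwise order. Let $a_j$ be the end of $\gamma_j$, and let $\ell_j\in\pi_1(\C\setminus a,0)$ follow $\gamma_j$ and circle $a_j$ counterclockwise. The braid group of three points in $\C^*$ is transitive on isotopy classes of stars, and is generated by a half twist and a rotation. So any two stars are related by a sequence of moves $h^{\pm1}$ and $c$, applied to $(\ell_1,\ell_2,\ell_3)$.

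Let $\cC$ be the set of pairs $(a,R)$, where $R$ is a representation of $\pi_1(\C\setminus a,0)$ such that $(R(\ell_1),R(\ell_2),R(\ell_3))\in\cR$. This is a connected covering of the space of sets $a$. The group
$$\Lambda=\{g\in\pu(2,1):g\cR g^{-1}=\cR\}$$
acts on it by conjugation, freely by irreducibility, and the quotient is a covering of degree $m=|\cO|$. In particular $\Lambda$ is finitely generated. It contains $\Gamma$, since conjugation by $R_j$ is a composition of moves, and it contains $J$ in the equilateral case.

The group $\C^*$ acts on $\cC$ by scaling. The action is free, because a rotation preserving $a$ permutes three distinct reflections. The quotient $\M=\cC/\C^*$ is a complex surface, on which $\Lambda$ acts properly, and freely outside the discrete set lying over $\{1,\omega,\bar\omega\}$.

\subsection{Periods}
Fix $(a,R)\in\cC$ and a star, and choose roots $\n_j$ for $R_j=R(\ell_j)$. They determine $S$, $W$, $\e_j$ and $r_j$ as above. Let $\Omega$ be the space of multivalued $W$-valued holomorphic 1-forms $\eta$ on $\C\setminus a$ that are multiplied by $r_j$ on continuation along $\ell_j$, and satisfy
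$$\|\eta\|^2:=\int_\C|\eta/dz|^2\,i\,dz\wedge d\bar z<\infty .$$
These are the sections of a rank two vector bundle on $\PP^1$. Near $a_j$ it has the frame $(z-a_j)^{\kappa_0-1}\e_j\,dz$, $\e_j'\,dz$, where $\e_j'\perp\e_j$. Near $\infty$ it has the frame $z^{\kappa_0-\kappa_j-1}v_j\,dz$, $j=1,2$, where the $v_j$ are eigenvectors of $r_1r_2r_3$, see~\eqref{eq:Q}. The exponents at $\infty$ add up to $3\kappa_0-4$. Hence $\prod(z-a_j)^{\kappa_0-1}$ defines a section of the determinant bundle with no zeros and one simple pole. The bundle therefore has degree $-1$, and the Riemann-Roch theorem gives $\dim\Omega\geq1$.

Let $\eta\in\Omega$, and let $0\leq u<\kappa_0$; we will only use $u=0$ and $u=\nu$. Choose a branch of $z^{-u}$ near $0$, with a cut between $\gamma_3$ and $\gamma_1$. The cut and the star bound four sectors at $0$. We number them $0,1,2,3$, so that $\gamma_j$ separates sectors $j-1$ and $j$. Let $b_j\in W$ be the integral of $z^{-u}\eta$ from $0$ to $\infty$, along a path that starts in sector $j$ and avoids the star. Let $c_j$ be the integral along $\gamma_j$.

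The paths defining $b_{j-1}$ and $b_j$ can both be made to follow $\gamma_j$, pass $a_j$ on opposite sides, and continue together to $\infty$. Hence $b_{j-1}-c_j=r_j(b_j-c_j)$. We obtain
\begin{equation}\label{eq:y}
b_{j-1}-b_j=y_j\e_j,\qquad y_j:=ie^{\pi i\kappa_0}\langle b_j-c_j,\e_j\rangle,\qquad b_0=e^{2\pi iu}b_3 .
\end{equation}
We call $y=y(u)\in\C^3$ the {\bf period vector}.

\begin{lem}\label{lem:area}
\begin{enumerate}
\item If $u>0$, then $y^*H_{\kappa_0-u}\,y=-2\sin(\pi u)\,\|z^{-u}\eta\|^2$.
\item If $u=0$, then $y\in\ker H_{\kappa_0}$ and $\|\eta\|^2=e^{-\pi i\kappa_0}y^*Sy$.
\item When the star is changed by a move, $y$ changes like the coordinates of a fixed vector under the change of basis of section~\ref{sec:moves}, taken at the angle $2\pi(\kappa_0-u)$.
\end{enumerate}
\end{lem}

\begin{proof}
On the complement of the star, let $G_u$ be the primitive of $z^{-u}\eta$ that vanishes at $\infty$. It equals $\int_0^zz^{-u}\eta-b_j$ on the left bank of $\gamma_j$, and $\int_0^zz^{-u}\eta-b_{j-1}$ on the right bank. So its jump across $\gamma_j$ is $y_j\e_j$. The 1-form $\langle dG_u,G_u\rangle$ is single-valued off the star, and Stokes' theorem gives
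$$\|z^{-u}\eta\|^2=-i\,y^*F,\qquad F_j:=\langle c_j,\e_j\rangle .$$
By~\eqref{eq:y} we have $b_j=b_3+\sum_{k>j}y_k\e_k$, and therefore
$$F_j=\langle b_3,\e_j\rangle+ie^{-\pi i\kappa_0}(Sy)_j,\qquad (e^{2\pi iu}-1)\,b_3=\sum_ky_k\e_k .$$
For $u=0$ this proves (2). For $u>0$ it gives
$$(e^{2\pi iu}-1)F=H_{\kappa_0}y+i(e^{2\pi iu}-1)e^{-\pi i\kappa_0}Sy=e^{\pi iu}H_{\kappa_0-u}\,y,$$
which proves (1).

The move $h$ does not change $b_0,b_2,b_3$, so it preserves $y_1\e_1+y_2\e_2$ and $y_3$. This is (3) for $h$, since $\e_1,\e_2$ are independent and the change of basis does not depend on the angle. For $c$, move the cut across $\gamma_1$. Then $y_1'=y_2$, $y_2'=y_3$ and $y_3'\,e^{-2\pi i\kappa_0}\e_1=e^{-2\pi iu}y_1\e_1$, as required.
\end{proof}

By part~(2), $\eta\mapsto y(0)$ embeds $\Omega$ in a line, so $\dim\Omega=1$. As $a$ varies, the frames above define a holomorphic family of bundles, and by Grauert's theorem the spaces $\Omega$ form a holomorphic line bundle. We choose its local section $\eta$ so that $y(0)$ is constant and $\|\eta\|=1$, which is possible by part~(2). Set
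$$\Phi(a,R)=\sum_jy_j(\nu)\,\n_j .$$
This is holomorphic in $a$. Rescaling a root does not affect $y_j\n_j$, and part~(3) takes care of the choice of star. So $\Phi$ is locally well defined on $\cC$, up to a constant factor of modulus one. By part~(1),
$$\|\Phi\|^2:=-\langle\Phi,\Phi\rangle=2\sin(\pi\nu)\,\|z^{-\nu}\eta\|^2>0 .$$
Moreover $\Phi$ is homogeneous of degree $-\nu$ in $a$. Its projectivization is therefore a $\Lambda$-equivariant holomorphic map
$$f:\M\to\CH .$$

\subsection{Two properties of the periods}

\begin{lem}\label{lem:torelli}
The Jacobian $\Theta=\det(\partial\Phi/\partial a_j)$ does not vanish identically.
\end{lem}

\begin{proof}
Since $W$ is irreducible, $\langle\eta,\e_j\rangle$ does not vanish identically near $a_j$. For $a$ in a dense open set, it has the form $(z-a_j)^{\alpha_j}\varphi_j(z,a)\,dz$, with $\alpha_j\notin\Z$ locally constant and $\varphi_j$ holomorphic and non-zero at $z=a_j$. At such a point, let $D$ be a directional derivative in $a$ with $D\Phi=0$. We must show that $D=0$.

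The jumps of both $G_0$ and $G_\nu$ are killed by $D$. Hence $\xi=z^\nu DG_\nu-DG_0$ continues across the star, and has unitary monodromy on $\C^*\setminus a$. It is bounded near $0$ and tends to $0$ at $\infty$. It is also bounded near $a_j$: the derivative of $G_\nu-z^{-\nu}G_0$ is $\nu z^{-\nu-1}G_0$, so the singular part of this difference is $(z-a_j)^{\kappa_0+1}$ times a holomorphic function of $(z,a)$. Thus $|\xi|^2$ is a bounded subharmonic function that tends to $0$ at $\infty$, and $\xi=0$.

Differentiating $DG_\nu=z^{-\nu}DG_0$ with respect to $z$ gives $DG_0=0$, so $D\eta=0$. The leading coefficient of $\langle D\eta,\e_j\rangle$ at $a_j$ is $-\alpha_j\varphi_j\,Da_j$. Hence $Da_j=0$ for all $j$.
\end{proof}

\begin{lem}\label{lem:growth}
Number the points so that $|a_1|\leq|a_2|\leq|a_3|$. There is a constant $C$ with the following properties.
\begin{enumerate}
\item $\|\Phi\|\leq C|a_2|^{-\nu}$.
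\item Suppose that $|a_2|<|a_3|=1$, and that the reflections attached to $a_1,a_2$ by disjoint arcs in the unit disk have $\delta<0$. Then $\|\Phi\|\leq C|a_2|^\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
We adapt the classical monotonicity of area for holomorphic curves. Let $\mu(s)\leq1$ be the part of $\|\eta\|^2$ that comes from the disk $|z|<s$. Suppose that this disk contains at most two of the $a_j$, and that its boundary contains none. As the $\e_j$ are pairwise independent, $\eta$ has a primitive $G$ on the disk with $G(a_j)\perp\e_j$ at these points. Then $G$ has the same monodromy as $\eta$.

Near the boundary circle, expand $G=\sum g_\alpha z^\alpha$, where $\alpha\in\R$ and $g_\alpha$ is an eigenvector of the monodromy for $e^{2\pi i\alpha}$. The terms are orthogonal on circles, so Stokes' theorem gives $\mu(s)=2\pi\sum\alpha|g_\alpha|^2s^{2\alpha}$. If $\alpha_0>0$ and no exponent lies in $(0,\alpha_0)$, then $\alpha^2\geq\alpha_0\alpha$ for every term, and
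$$s\mu'(s)\geq2\alpha_0\,\mu(s).$$
For $s<|a_2|$ we may take $\alpha_0=\kappa_0$. For $|a_2|<s<|a_3|$ we may take $\alpha_0=\kappa_0-1/2+1/q=\nu+\delta$, by~\eqref{eq:eig} and Assumption~\ref{h2}. Hence $\mu(s)\leq\mu(|a_2|)(s/|a_2|)^{2\kappa_0}$ for $s\leq|a_2|$. In case~(2) we also have $\mu(s)\leq s^{2(\nu+\delta)}$ for $|a_2|\leq s\leq1$. Both claims follow by inserting these bounds into
$$\|z^{-\nu}\eta\|^2=2\nu\int_0^\infty s^{-2\nu-1}\mu(s)\,ds .$$
\end{proof}

\section{Proof of the lattice criterion}

\subsection{Local monodromy}\label{sec:local}
The surface $\M$ lies over an open subset of $P=\PP^2/\mathfrak S_3$, where $\PP^2$ has coordinates $(a_1:a_2:a_3)$. Up to permutation, the omitted set consists of the lines $a_1=0$ and $a_1=a_2$, and its triple points are $(0:0:1)$ and $(1:1:1)$. A small loop around one of these loci is a twist about a curve enclosing the colliding points. For a star adapted to this curve, it acts on $(R_1,R_2,R_3)$ as follows, up to orientation. We normalize $a_3=1$.

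\begin{enumerate}
\item[(I)] Near $a_1=0$, use the coordinates $(w,w')=(a_1,a_2)$. The loop around $w=0$ conjugates the triple by $R_1$. Put $N=p$.
\item[(II)] Near $a_1=a_2$, use $(w,w')=((a_1-a_2)^2,a_1+a_2)$. The loop acts by $h$. Put $N=q$.
\item[(III)] Near $(0:0:1)$, use the coordinates $(w,w')=(a_1,a_2/a_1)$ on the blow-up. The loop fixes $R_1,R_2$ and conjugates $R_3$ by $R_1R_2$. If $\delta<0$, put $N=r$.
\item[(IV)] Near $(1:1:1)$, rotating the three points about their barycenter conjugates the triple by $Q=R_1R_2R_3$.
\end{enumerate}

The whole local monodromy at $(0:0:1)$ is generated by loops of types I and II. So on a component of the part of $\M$ over a small neighborhood of this point, the group $\langle R_1,R_2\rangle$, the numbers $q,\delta$ and the central element $(R_1R_2)^q$ are constant. Similarly, $Q$ is constant on a component near $(1:1:1)$.

We call $\{w=0\}$ a {\bf boundary curve} in cases I and II, and in case III when $\delta<0$. By Lemma~\ref{lem:pair}, the $N$-th power of the loop around a boundary curve fixes the triple. Hence, near a general point of the curve, $f$ is a bounded holomorphic function of $(w^{1/N},w')$. It extends across $w=0$, with values in $\CH$ by the maximum principle.

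\subsection{The Jacobian}

\begin{prop}\label{prop:etale}
The map $f$ is a local biholomorphism on $\M$. So is its extension in the coordinates $(w^{1/N},w')$, at all but finitely many points of each boundary curve.
\end{prop}

\begin{proof}
Compute $\Theta$ in a basis in which the Hermitian form is standard. For $a_3=1$, Euler's relation gives
\begin{equation}\label{eq:jac}
|\Theta|=\nu\,\|\Phi\|^3\,(1-|f|^2)^{-3/2}\left|\det\frac{\partial f}{\partial(a_1,a_2)}\right| .
\end{equation}
Near a point that lies on only one of the six lines, $\|\Phi\|$ is bounded by Lemma~\ref{lem:growth}(1). Changing variables to $(w^{1/N},w')$, we get
\begin{equation}\label{eq:upper}
|\Theta|\leq C|a_1|^{\kappa-1}\ \text{ in case I},\qquad |\Theta|\leq C|a_1-a_2|^{2/q-1}\ \text{ in case II}.
\end{equation}
The function $|\Theta|$ is $\Lambda$-invariant, so it has $m$ branches $|\Theta_1|,\dots,|\Theta_m|$ as a function of $a$. Any star puts them in bijection with $\cO$. Consider
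$$\psi=\frac1m\sum_{k=1}^m\log|\Theta_k|+(1-\kappa)\sum_j\log|a_j|+\kappa_0\sum_{i<j}\log|a_i-a_j| .$$
Since $\Theta$ has degree $-3\nu-3$ and $\nu=\kappa_0-\kappa$, the function $\psi$ is invariant under scaling. It is therefore a plurisubharmonic function on the complement of the six lines in $\PP^2$.

By Assumption~\ref{h3}, the mean of $2/q-1$ is $-\kappa_0$. So~\eqref{eq:upper} shows that $\psi$ is locally bounded above near the lines, away from their intersection points. It extends across the lines, and then across the remaining isolated points. As $\PP^2$ is compact, $\psi$ is constant, and the constant is finite by Lemma~\ref{lem:torelli}.

It follows that no branch of $\Theta$ vanishes. It also follows that the inequalities~\eqref{eq:upper} can be reversed, with another constant, because finitely many functions that are bounded above and have bounded sum are bounded below. By~\eqref{eq:jac}, this proves the proposition on $\M$ and in cases I and II.

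In case III, consider on one local component the function
$$-\log|\Theta|+(\kappa-1)\log|a_1a_2|+(2/q-1)\log|a_1-a_2| .$$
It has finitely many branches. They are pluriharmonic, and locally bounded near the three lines away from the origin. Their maximum extends as a plurisubharmonic function across the lines and then across the origin, so it is bounded above. For $w'$ away from $0,1,\infty$, this says that $|\Theta|\geq C^{-1}|w|^{2\delta-2}$. By Lemma~\ref{lem:growth}(2) and~\eqref{eq:jac},
$$\left|\det\frac{\partial f}{\partial(a_1,a_2)}\right|\geq C^{-1}|w|^{-\delta-2}.$$
Up to a constant, the right hand side is the modulus of the Jacobian of $(w^{1/r},w')$ with respect to $(a_1,a_2)$. This finishes the proof.
\end{proof}

\subsection{Completion}
By Selberg's lemma, $\Lambda$ has a torsion-free normal subgroup $\Lambda'$ of finite index. By Proposition~\ref{prop:etale}, $Y^\circ=\Lambda'\backslash\M$ is a complex hyperbolic manifold with holonomy group $\Lambda'$. Its volume is finite: near a normal crossing boundary, the Schwarz lemma bounds its metric by a multiple of the Poincar\'e metric of a punctured bidisk.

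By the Grauert-Remmert extension theorem, $Y^\circ$ is an open subset of a normal surface that is finite over $P$. We modify this surface at each point over $(0:0:1)$. If $\delta>0$ we keep the point, and if $\delta=0$ we delete it. If $\delta<0$ we replace it by a curve, extending over the blow-up of $\PP^2$ instead. Call the result $Y$.

\begin{lem}\label{lem:limit}
Let $x\in Y$. On a component of the preimage in $\M$ of a small neighborhood of $x$, the map $f$ has a limit in $\CH$ at $x$. Along a path that tends to a deleted point, $f$ has no limit in $\CH$.
\end{lem}

\begin{proof}
Suppose first that $x$ does not lie over $(1:1:1)$. Then the component is a finite branched covering of its image in $P$. Indeed, the local monodromy of ordered configurations is either generated by commuting loops of finite order, or we are in case III with $\delta>0$. In the latter case the orbit of the triple is finite by Lemma~\ref{lem:pair}(2). Riemann's extension theorem now gives the limit.

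Near $(1:1:1)$, use the punctured disks $a_j=1+\varepsilon d_j$, $0<|\varepsilon|<1$, where $\sum d_j=0$ and $\max|d_j|=1$. The Poincar\'e length of a circle about $\varepsilon=0$ tends to $0$ with its radius. By (IV) and the Schwarz lemma, the distance from $f$ to $Qf$ tends to $0$, uniformly in the $d_j$. Now $Q$ has distinct eigenvalues of modulus one, so $f$ tends to its unique fixed point.

Near a deleted point, apply the same argument to $(a_1,a_2)=\varepsilon(d_1,d_2)$, going $q$ times around the circle. By (III) and Lemma~\ref{lem:pair}(1), this conjugates the whole triple by $(R_1R_2)^q$. A limit of $f$ would be fixed by this element, which is parabolic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
At a general point of a boundary curve, $f$ is injective in $(w^{1/N},w')$. So the local component of $\M$ has degree exactly $N$ over $P$. Its stabilizer in $\Lambda'$ is finite, hence trivial, and $(w^{1/N},w')$ are coordinates on $Y$. Thus the complex hyperbolic structure extends to the complement of a finite set in $Y$.

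Let $x$ belong to this finite set, and let $o$ be the limit of $f$ given by Lemma~\ref{lem:limit}. The local holonomy fixes $o$, so $d={\rm dist}(f,o)$ is a continuous function near $x$. Its zeros other than $x$ are isolated. Choose $\varepsilon>0$ and a compact neighborhood of $x$ on whose boundary $d>\varepsilon$, and let $U$ be the component of $\{d<\varepsilon\}$ containing $x$.

The set $U^*=U\setminus\{d=0\}$ is connected because $Y$ is normal, and $d:U^*\to(0,\varepsilon)$ is proper. So the developing map of $U^*$ is a covering of the punctured ball of radius $\varepsilon$ about $o$. This punctured ball is simply connected. Hence $U^*$ is its quotient by a discrete subgroup of $\Lambda'$ fixing $o$, and such a subgroup is trivial. Thus $U^*$ is a punctured ball. It has only one end on which $d\to0$, so $U=U^*\cup\{x\}$ is a ball.

We have shown that $Y$ is a complex hyperbolic manifold of finite volume. It is compact apart from the deleted points, which are at infinite distance by Lemma~\ref{lem:limit}. So $Y$ is complete, $Y=\Lambda'\backslash\CH$, and $\Lambda$ is a lattice.

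Finally, a move replaces $Q$ by a $\Gamma$-conjugate. Hence $\Lambda$ is the product of $\Gamma$ and the centralizer of $Q$ in $\Lambda$. This centralizer fixes the fixed point of $Q$, so it is finite. Therefore $\Gamma$ has finite index in $\Lambda$, and so does $\langle\Gamma,J\rangle$ in the equilateral case.
\end{proof}

\subsection{Cusps and mirrors}
In the following statement, a mirror is a complex line fixed pointwise by a non-trivial element of $\Lambda$.

\begin{cor}\label{cor:mirrors}
The cusps of $\Lambda$ correspond to the cycles of $h$ in $\cO$ with $\delta=0$. The pointwise stabilizer of a mirror is cyclic, and is of one of the following types.
\begin{enumerate}
\item[(I)] It is generated by a conjugate of some $R_j$.
\item[(II)] It has order $q/l$, where $l$ is the length of a cycle of $h$ with braid length $q$. Every cycle with $l<q$ gives such a mirror.
\item[(III)] Its order divides one of the integers $r$ of Assumption~\ref{h4}.
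\end{enumerate}
\end{cor}

\begin{proof}
Loops of type I act trivially on $\cO$. So the local components of $\Lambda\backslash\M$ over $(0:0:1)$ correspond to the cycles of $h$, which gives the first claim. The map $f$ identifies $\M$ with the preimage of $Y^\circ$ in $\CH$. Fixed points in $\M$ are isolated, so every mirror lies over a boundary curve. At a general point of that curve, the stabilizer is the group of the cyclic covering $\M\to\Lambda\backslash\M$. Its order is $N$ divided by the length of the corresponding orbit of the loop in $\cO$.
\end{proof}

\section{Commensurability invariants}

\subsection{Adjoint trace fields}
Let $\widetilde\Gamma$ be the linear group generated by the $R_j$, and put $K=\Q(\lambda,|\rho|^2,|\sigma|^2,|\tau|^2,\rho\sigma\tau)$. In all our examples this is an Abelian number field. The trace of a word in the $R_j$ is an integer polynomial in cyclic products of entries of $M$, so it is an algebraic integer of $K$. The traces of $R_1$, of the $R_iR_j$ and of $Q$ generate $K$.

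The adjoint trace field $k=\Q(|\tr\gamma|^2:\gamma\in\widetilde\Gamma)$ is a commensurability invariant of lattices, see~\cite[\S12.2]{DM}.

\begin{prop}\label{prop:field}
If $\Gamma$ is a lattice, then $k=K\cap\R$.
\end{prop}

\begin{proof}
Let $\alpha$ be an automorphism of $\C$ that fixes $k$. The adjoint representation and its conjugate by $\alpha$ are irreducible and have the same character, so they are equivalent. By Zariski density, $\alpha$ acts on $\Gamma$ as an algebraic automorphism of ${\rm PGL}_3(\C)$. Up to conjugation, it therefore sends $\gamma$ to $\chi(\gamma)\gamma$ or to $\chi(\gamma)\,{}^t\gamma^{-1}$, for a character $\chi$. Looking at the double eigenvalue of $R_j$, we see that $\chi=1$. So $\alpha$ acts on $K$ trivially or by complex conjugation, and it fixes $K\cap\R$.
\end{proof}

This gives the fields in Table~\ref{tab:fields}. For the groups of Theorem~\ref{thm:2} it gives $k=\Q(\sqrt5)$.

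\begin{table}[htbp]
$$\begin{array}{|c|c|c||c|c|c|}\hline
\text{Group}&k&q&\text{Group}&k&q\\\hline
\S(4,\sigma_1)&\Q(\sqrt2)&4&\S(4,\bar\sigma_4)&\Q(\sqrt7)&4\\
\S(3,\sigma_5)&\Q(\sqrt5)&6&\S(6,\bar\sigma_4)&\Q(\sqrt{21})&3\\
\S(3,\sigma_1),\ \S(6,\sigma_1)&\Q(\sqrt6)&6,\ 3&\S(5,\bar\sigma_4)&\Q(\sqrt7\sin\frac{2\pi}5)&4\\
\S(4,\sigma_5),\ \T(4,{\bf S}_2)&\Q(\sqrt3,\sqrt5)&4,\ 4&\S(8,\bar\sigma_4)&\Q(\sqrt2,\sqrt7)&4\\
\T(5,{\bf S}_2),\ \T(3,{\bf H}_2)&\Q(\cos\frac{2\pi}{15})&4,\ 10&\S(12,\bar\sigma_4)&\Q(\sqrt3,\sqrt7)&4\\\hline
\end{array}$$
\caption{Adjoint trace fields, and for each group a braid length with $\delta\leq0$.}\label{tab:fields}
\end{table}

\subsection{Arithmeticity}\label{sec:arith}
We use the Mostow-Vinberg criterion, see~\cite[\S4]{Mo} and~\cite[12.2.8]{DM}. For lattices with integral traces and totally real $k$, it says that the lattice is arithmetic if and only if every Galois automorphism that is non-trivial on $k$ takes the Hermitian form to a definite one. It was first applied to sporadic groups by Paupert~\cite{Pa}. We normalize the form as $M/(1-\lambda)=H_\kappa/(2\sin\pi\kappa)$.

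A pair of generators with braid length $q$ gives a principal minor $1-\cos^2(\pi/q)/\sin^2(\pi/p)$. For the values of $q$ in Table~\ref{tab:fields}, this number is either zero, or negative and contained in a quadratic subfield of the quartic field $k$. Some non-trivial automorphism of $k$ fixes it, and the corresponding form is not definite. So all thirteen groups in the table are non-arithmetic.

By~\eqref{eq:det}, the automorphism that raises roots of unity to the power $s$ takes the determinant of the form to
$$D_s=\prod_j\frac{\sin\pi s(\kappa-\kappa_j)}{\sin\pi s\kappa}.$$
The conjugate form is definite if $D_s>0$ and the conjugate of $|\sigma|^2$ is less than $4\sin^2\pi s\kappa$. The second condition is immediate in the three cases below.
\begin{itemize}
\item For $\S(2,\sigma_5)$, the differences $\kappa-\kappa_j$ are $-\frac2{30},-\frac5{30},-\frac8{30}$, and $D_7>0$.
\item For $\S(p,\sigma_{10})$, we have $2D_7\sin^2\frac{7\pi}p=-\cos\frac{7\pi}5-\cos\frac{14\pi}p$, which is positive for $p=3,4,5,10$.
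\item For $\T(5,{\bf S}_2)$ the differences are $-\frac4{15},-\frac7{15},-\frac{10}{15}$, and for $\T(3,{\bf H}_2)$ they are $-\frac3{15},-\frac4{15},-\frac8{15}$. In both cases $D_2>0$.
\end{itemize}
Since $s=7$ changes the sign of $\sqrt5$, the first two items prove Theorem~\ref{thm:2}. The third will be used in section~\ref{sec:count}.

\section{Commensurability relations}

Three pairs in Table~\ref{tab:fields} have to be separated. As in~\cite{DPP2}, we use Margulis' theorem that a non-arithmetic lattice has finite index in its commensurator~\cite[IX.1.13]{Ma}. It implies that two commensurable non-arithmetic lattices lie, after conjugation, in a common lattice $\Delta$.

\subsection{Cocompact groups}

\begin{prop}\label{prop:compact}
The groups $\Gamma_1=\T(5,{\bf S}_2)$ and $\Gamma_2=\T(3,{\bf H}_2)$ are not commensurable.
\end{prop}

\begin{proof}
Here $K=\Q(\zeta_{15})$. Let $A$ be the localization of $\Z[\zeta_{15}]$ at the prime $1-\omega$. Both groups $\widetilde\Gamma_i$ lie in ${\rm GL}_3(A)$, and each preserves its form $y^*Mx$. For an $A$-lattice $L\subset K^3$, let $v(L)\in\Z/3\Z$ be the valuation of its Gram determinant. This is unchanged by rescaling $L$ or the form.

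Suppose that $L$ is invariant under $\widetilde\Gamma_i$. Recall that $(1-R_j)x=(Mx)_j\n_j$. Since $\sigma$ and $\tau$ are units, we can rescale $L$ so that $L\cap K\n_j=A\n_j$ for all three $j$. Then $A^3\subset L\subset M^{-1}A^3$. By~\eqref{eq:det}, $\det M$ has valuation $1$ for $\Gamma_1$ and $0$ for $\Gamma_2$. Hence $v(L)=\pm1$ in the first case and $v(L)=0$ in the second.

Now suppose that an isometry $g$ between the two forms puts $\Gamma_1$ and $g\Gamma_2g^{-1}$ in a common lattice. Then $g$ conjugates into $\widetilde\Gamma_1$ the commutator subgroup of a subgroup of finite index in $\widetilde\Gamma_2$. This commutator subgroup is Zariski dense in ${\rm SL}_3$, so it spans the algebra of $3\times3$ matrices over $K$. By the Skolem-Noether theorem, we may rescale $g$ to lie in ${\rm GL}_3(K)$.

The group generated by $\widetilde\Gamma_1$ and $g\widetilde\Gamma_2g^{-1}$ contains only finitely many scalars, because its determinants are roots of unity in $K$. So it contains $\widetilde\Gamma_1$ with finite index, and it preserves an $A$-lattice. This contradicts the computation of $v$.
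\end{proof}

\subsection{Non-cocompact groups}

\begin{lem}\label{lem:index}
Let $\Lambda$ be the group attached to $\S(3,\sigma_1)$ or to $\T(4,{\bf S}_2)$, and let $\Delta\supset\Lambda$ be a lattice. Then $[\Delta:\Lambda]$ is a power of $2$. In particular, every element of order $3$ in $\Delta$ is conjugate in $\Delta$ to an element of $\Lambda$.
\end{lem}

\begin{proof}
In both cases $X=R_1R_2$ is parabolic, and by Corollary~\ref{cor:mirrors} and Table~\ref{tab:orbits} its fixed point $x$ represents the only cusp of $\Lambda$. Hence $[\Delta:\Lambda]=[\Delta_x:\Lambda_x]$. Let $E$ be the group of Heisenberg translations in $\Delta_x$. The quotient $\Delta_x/E$ is a group of rotations of a plane lattice, so the image of $\langle R_1\rangle$, of order $3$ or $4$, has index at most $2$ in it.

The elements $A=R_1^{-1}R_2$ and $B=R_1R_2^{-1}$ lie in $E\cap\Lambda$. It suffices to show that $[E:\langle A,B\rangle]$ is a power of $2$. As observed in~\cite[\S7.2.2]{DPP2}, their commutator is $X^p$. Indeed,
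$$[A,B]=R_1^{-1}R_2R_1R_2^{\,p-2}R_1R_2R_1^{-1}$$
equals $R_1^{-2}X^3R_1^{-1}$ for $p=3$ and $R_1^{-2}X^2(R_2R_1)^2R_1^{-2}$ for $p=4$, and Lemma~\ref{lem:pair}(1) applies with $q=6$ and $q=4$ respectively. Let $n$ be the index of $\langle X^p\rangle$ in the center of $E$. Commutators of translations measure area, so the index $n'$ between the projections of $\langle A,B\rangle$ and $E$ to $\C$ divides $n$. Also $[E:\langle A,B\rangle]=nn'$. We now bound $n$.

The eigenvalues of $X$ are $1,1,\lambda^2$, so $s_j=\tr(X^jR_3)$ has the form $\alpha+\beta j+\gamma\lambda^{2j}$. Using $R_3=1+\lambda-\lambda R_3^{-1}$ to compute $s_{-1}$, we get
$$(1-\lambda^2)\beta=s_1-(1+\lambda^2)s_0+\lambda^2s_{-1}=\tr Q-\lambda^3\tr Q^{-1}+\lambda^3-1=\det(Q-1).$$
The eigenvalues of $Q$ have orders $6,24,24$ in the first case and $60,12,60$ in the second. None of these is a prime power, so $\det(Q-1)$ is a unit.

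The matrix $Z=1+(X^p-1)/n$ represents an element of $E$. Some power of $ZR_3$ lies in $\widetilde\Gamma$, so $\tr(ZR_3)-\tr R_3=p\beta/n$ is an algebraic integer. Thus $n$ divides $p/(1-\lambda^2)$, which is $1-\omega$ for $p=3$ and $2$ for $p=4$. Hence $n\leq2$.

For the last claim, an element of order $3$ must fix a point of $\Delta/\Lambda$.
\end{proof}

\begin{prop}\label{prop:cusped}
The group $\S(4,\sigma_5)$ is not commensurable to $\T(4,{\bf S}_2)$, and $\S(6,\sigma_1)$ is not commensurable to $\S(3,\sigma_1)$.
\end{prop}

\begin{proof}
We apply Corollary~\ref{cor:mirrors} to Table~\ref{tab:orbits}. For $\sigma_5$ there is a cycle with $q=6$ and $l=1$, so the group $\Lambda$ of $\S(4,\sigma_5)$ contains a complex reflection of order $3$. For $\T(4,{\bf S}_2)$ every cycle has $l=q$ and the only value of $r$ is $20$, so its group $\Lambda$ contains no such reflection. By Lemma~\ref{lem:index}, the two groups do not lie in a common lattice.

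For $\S(3,\sigma_1)$ all mirrors are of type I, and they form one orbit because of $J$. Suppose that a lattice $\Delta$ contains its group $\Lambda$ and a conjugate of $\S(6,\sigma_1)$. Then $\Delta$ contains a complex reflection of order $6$, whose square is conjugate into $\Lambda$. So every mirror of $\Lambda$ is the mirror of a reflection of order $6$ in $\Delta$. A pair with $q=3$ gives two such mirrors that meet in $\CH$ and are not orthogonal. On the sphere of complex directions at their common point, we obtain two rotations of order $6$ with different axes. No finite subgroup of ${\rm SO}(3)$ contains such a pair, which contradicts the discreteness of $\Delta$.
\end{proof}

\subsection{The number of commensurability classes}\label{sec:count}
The next relation was found in~\cite{DPP2}, where it is proved by comparing presentations.

\begin{prop}\label{prop:E2}
The group $\T(4,{\bf E}_2)$ is commensurable to the Deligne-Mostow lattice with weights $(6,3,3,5,7)/12$.
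\end{prop}

\begin{proof}
We allow the two equal weights to be exchanged. Let $A$, $B$, $C$ be the monodromies of the full twist of the first two points, the half twist of the second and third, and the full twist of the third and fourth. By~\cite{DM,Mo2} they are complex reflections with eigenvalues $i,i,\omega$. Their unit polar vectors $v_1,v_2,v_3$ are independent, and only $v_1$ and $v_3$ are orthogonal.

The braid relation $(AB)^2=(BA)^2$ makes $(AB)^2$ scalar on the span of $v_1,v_2$, so $AB$ has trace zero there. The same holds for $BC$. For reflections with eigenvalues $\alpha,\beta$ and unit polar vectors $v,v'$, this trace is $\alpha+\beta+(\alpha-1)(\beta-1)|\langle v,v'\rangle|^2$. Hence $|\langle v_1,v_2\rangle|=1$ and
$$\langle Cv_2,v_2\rangle=1+(\omega-1)|\langle v_2,v_3\rangle|^2=\bar\omega/(i-1).$$
Also $\langle v_1,Cv_2\rangle=\langle v_1,v_2\rangle$. By~\eqref{eq:triple}, the triple $(A,B,CBC^{-1})$ has $|\rho|=|\tau|=\sqrt2$, $|\sigma|=1$ and $\rho\sigma\tau=-2\bar\omega$. It generates a conjugate of $\T(4,{\bf E}_2)$, which has finite index because it is a lattice.
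\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:1}, \ref{thm:3} and~\ref{thm:4}]
The thirteen groups of Table~\ref{tab:fields} are lattices by Theorem~\ref{thm:crit}, and are non-arithmetic by section~\ref{sec:arith}. They are pairwise incommensurable, by their trace fields and Propositions~\ref{prop:compact} and~\ref{prop:cusped}. By Proposition~\ref{prop:field}, the trace field of any lattice $\S(p,\bar\sigma_4)$ is $\Q$ or is ramified at $7$. So no such lattice is commensurable to a group in the left half of the table. The sporadic lattices not yet considered are arithmetic by Theorem~\ref{thm:2}.

We use the following facts about Deligne-Mostow lattices in $\pu(2,1)$, see~\cite[\S12]{DM} and~\cite{KM,Mc}. The non-arithmetic ones form nine commensurability classes. Their trace fields are $\Q(\cos(2\pi/d))$ with $d=9,12,15,20,21,24$. Just one class has $d=15$, namely that of the weights $(4,6,6,6,8)/15$.

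Only the field with $d=15$ occurs in Table~\ref{tab:fields}. The automorphism $\zeta_{15}\mapsto\zeta_{15}^2$ changes the weights above to $(8,12,12,12,1)/15$. Their sum is $3$, so the conjugate form is indefinite. For $\T(5,{\bf S}_2)$ and $\T(3,{\bf H}_2)$, the same automorphism gives a definite form, by section~\ref{sec:arith}. Boundedness of a given Galois conjugate of the adjoint traces is a commensurability invariant. So none of the thirteen groups is commensurable to a Deligne-Mostow lattice. With Proposition~\ref{prop:E2}, this gives exactly $9+13=22$ classes.
\end{proof}

\appendix
\section{Parameters and braid orbits}

We write $\phi=(1+\sqrt5)/2$. Table~\ref{tab:par} gives the parameters of~\cite{DPP2}; in its first four rows, $\rho=\sigma=\tau$ is the number shown. The value of $t$ comes from~\eqref{eq:Q}. The characteristic polynomial of $S^{-1}S^*$ is $x^3-tx^2+\bar tx-1$, so to check the $\kappa_j$ it suffices to check that $t=\sum e^{-2\pi i\kappa_j}$.

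\begin{table}[htbp]
{\small
$$\begin{array}{|c|c|c|c|c|}\hline
&\text{Parameters}&t&(\kappa_0,\kappa_1,\kappa_2)&p\\\hline
\sigma_1&-1+i\sqrt2&-1+i\sqrt2&(4,5,7)/8&3,4,6\\
\bar\sigma_4&(-1-i\sqrt7)/2&(-1+i\sqrt7)/2&(3,5,6)/7&3,4,5,6,8,12\\
\sigma_5&e^{-\pi i/9}(\sqrt5+i\sqrt3)/2&\omega\phi^2&(17,20,23)/30&2,3,4\\
\sigma_{10}&\phi&1-\phi&(2,3,5)/5&3,4,5,10\\
{\bf S}_2&(1+\omega\phi,\,1,\,1)&\omega\phi&(7,10,13)/15&3,4,5\\
{\bf H}_2&(-1-\zeta_5^{-1},\,\zeta_5^2,\,\zeta_5^2)&\zeta_5^2-\zeta_5^4&(8,9,13)/15&2,3,5\\
{\bf E}_2&(\sqrt2,\,-\bar\omega,\,\sqrt2)&2\omega&(3,4,5)/6&3,4,6\\\hline
\end{array}$$}
\caption{The seven families.}\label{tab:par}
\end{table}

In Table~\ref{tab:orbits}, a coordinate $x_j=2\cos(2\pi/q)$ is recorded by the integer $q$. Thus $2,3,4,5,6,10$ stand for $-2,-1,0,\phi-1,1,\phi$. The symbol $q\,[q_1,\dots,q_l]$ denotes the cycle of $h$ formed by the $l$ triples $(q,q_j,q_{j+1})$, with indices modulo $l$. The first triple in each row is the initial one.

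\begin{table}[htbp]
{\small
$$\begin{array}{|c|c|l|c|c|}\hline
&\theta&\text{Cycles of }h&m&\sum2/q\\\hline
\sigma_1&0&6\,[6,6,4,3,3,4],\ \ 4\,[6,6,3,3],\ \ 3\,[6,4,3],\ \ 3\,[6,3,4]&16&8\\
\bar\sigma_4&-1&4\,[4,4,3,3],\ \ 3\,[4,4,3]&7&4\\
\sigma_5&\phi-1&4\,[4,4,5,5],\ \ 5\,[4,4,5,6,5],\ \ 6\,[5]&10&13/3\\
\sigma_{10}&2\phi-4&5\,[5,5,3,2,3],\ \ 3\,[5,5,2],\ \ 2\,[5,3]&10&6\\
{\bf S}_2&\phi-2&4\,[3,3,5,5],\ \ 5\,[4,3,3,4,5],\ \ 3\,[4,3,5],\ \ 3\,[3,4,5]&15&8\\
{\bf H}_2&2\phi-3&5\,[3,3,5,10,5],\ \ 3\,[5,3,5],\ \ 10\,[5]&9&21/5\\
{\bf E}_2&0&4\,[3,4,6,4],\ \ 3\,[4],\ \ 6\,[4]&6&3\\\hline
\end{array}$$}
\caption{The orbits $\cO$.}\label{tab:orbits}
\end{table}

Each cycle is obtained from the recursion~\eqref{eq:rec}. For example, for $\sigma_5$ we have $\theta=\phi-1$ and $\theta^2+\theta=1$. For $x_1=0$, $\theta$ and $1$, the recursion produces the periodic sequences $(0,0,\theta,\theta)$, $(0,0,\theta,1,\theta)$ and $(\theta)$. The ten resulting triples are $(4,4,4)$ and the cyclic shifts of $(4,4,5)$, $(4,5,5)$ and $(5,5,6)$.

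In every row, the set of triples is stable under the cyclic shift, and the shift connects the cycles. So the row is the whole orbit, which proves Assumption~\ref{h1}. The inequality in Assumption~\ref{h2} can be read from the two tables. The last two columns give the means $\frac12,\frac47,\frac{13}{30},\frac35,\frac8{15},\frac7{15},\frac12$, and each of these equals $1-\kappa_0$. This is Assumption~\ref{h3}. Finally, the triples $(p,q,r)$ with $\delta<0$ are
\begin{gather*}
(3,10,15),\ (4,5,20),\ (4,6,12),\ (5,4,20),\ (5,5,10),\ (5,10,5),\ (6,4,12),\\
(6,6,6),\ (8,3,24),\ (8,4,8),\ (10,3,15),\ (10,5,5),\ (12,3,12),\ (12,4,6).
\end{gather*}
In each of them $q$ divides $2r$, so Assumption~\ref{h4} holds.

\end{document}
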